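# Lifetime of Asynchronous Breathers in Flux-Biased SQUID Metamaterials of Arbitrary Size

Claude

*Autonomous unpublished manuscript*

## Abstract

A single-site excitation of a lossless, undriven SQUID array can produce an asynchronous breather, in which the excited SQUID and the background oscillate at different frequencies. Lazarides observed these states numerically in an array of 64 SQUIDs with nearest-neighbor coupling. We prove that they persist for weak coupling $\lambda<0$, with bounds independent of the number of SQUIDs, for both nearest-neighbor and full dipolar coupling. Under a dc flux bias the whole background oscillates with finite amplitude, so the energy is extensive and finite-energy stability theorems give no uniform bound. For an explicit range of bias, we show that every SQUID keeps its energy and frequency, up to small errors, for times $\exp(c|\lambda|^{-1/4})$. This holds for every amplitude at which the SQUID is a soft oscillator, resonant or not. With an arbitrarily small loss in the exponent, it holds for almost every other amplitude. The transition from phase locking to asynchronous motion occurs at amplitudes of order $|\lambda|^{1/2}$. We also obtain dark asynchronous breathers, and we show that a weakly coupled biased background oscillates below the linear band.

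## I. Introduction

An rf SQUID is a superconducting loop containing a Josephson junction. It behaves as an anharmonic oscillator that can be tuned by an applied flux, and inductively coupled arrays of such loops form nonlinear magnetic metamaterials [1]. Lazarides [2] recently simulated a Hamiltonian array of $N=64$ SQUIDs with coupling $\lambda=-0.05$, for up to $10^6$ time units. Above a threshold amplitude, a single-site excitation stayed localized and oscillated at a frequency different from that of the other SQUIDs, even under a dc flux bias. These states were named *asynchronous breathers*, and nonlocal coupling was proposed as the next problem.

Time-periodic discrete breathers exist in weakly coupled lattices [3], also with dipolar interactions [4]. Bambusi [5] proved their stability for times $\exp(c|\lambda|^{-1/6})$, and Ref. [6] treats small amplitudes. Both stability results require the total energy of the background to be small. Under a bias, the initial state of Ref. [2] puts every SQUID away from equilibrium, and this energy is proportional to $N$.

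Less is known about excited backgrounds. Solutions with commensurate frequencies can be continued from the uncoupled limit [7], and the linear stability of single-frequency dark breathers has been studied [8]. Adiabatic invariants in the thermodynamic limit are known in a statistical sense [9]. Subexponentially long stability has been proved near certain invariant tori of infinite rotator lattices [10]. The closest result is that of Bambusi and Giorgilli [11], who obtained exponential stability for a chain of rotators with one half uniformly excited. SQUIDs are not rotators: their frequency depends on their energy through a confining potential, and their coupling has no symmetry under a common phase shift.

Here we prove the persistence of asynchronous breathers on a background of finite energy density, uniformly in $N$, for the initial data of Ref. [2] and for perturbations of them. We use periodic averaging [12,13] and Lochak's rational approximation of frequencies [14]. The new step is to average in a complex neighborhood of the states of bounded energy *relative to the synchronous oscillation*. This quantity is analogous to the energy used for nonlinear Schrödinger equations on a nonzero background [15]. In that neighborhood the perturbation is bounded independently of $N$, and its average controls the relative energy.

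Section II presents the model and the frequencies of a single SQUID. Section III proves localization. Section IV treats the onset of asynchrony and the unbiased array. Section V discusses the results and their limits.

## II. Dynamic Equations and Oscillation Frequencies

Label $N\ge2$ SQUIDs by consecutive integers, with the excited one at $n=0$, anywhere in the array. Let $\phi_n$ be the normalized fluxes, $\phi_{dc}\ge0$ the bias and $\beta_L>0$ the SQUID parameter. Put $x_n=2\pi\phi_n$, $b=2\pi\phi_{dc}$ and $\epsilon=-\lambda>0$. The lossless equations of Ref. [2] become

$$
\ddot x_n+U'(x_n)+\epsilon\sum_mJ_{nm}(x_m-b)=0,\qquad U(x)=\tfrac12(x-b)^2-\beta_L\cos x. \tag{1}
$$

The single-site excitation of amplitude $a=2\pi\phi_{in}$ is

$$
x_0=a,\qquad x_n=0\quad(n\ne0),\qquad \dot x_n=0\quad\text{for all }n. \tag{2}
$$

For nearest-neighbor coupling, $J_{nm}=1$ if $|n-m|=1$ and $J_{nm}=0$ otherwise. For dipolar coupling the inductance matrix is $1-\epsilon K$, with $K_{nm}=|n-m|^{-3}$ and $K_{nn}=0$. Inverting it exactly gives $J=K(1-\epsilon K)^{-1}$.

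Let $\epsilon\le1/10$ and $j_n=\sum_mJ_{nm}$. In both models $J$ is symmetric, $J_{n,n+1}\ge1$ and $J_{nn}\le4\epsilon$. There is also a number $j$, independent of $N$, such that

$$
J_{nm}\ge0,\qquad j_n\le j\le4,\qquad \sum_n(j-j_n)\le6. \tag{3}
$$

For nearest neighbors take $j=2$. In the dipolar case, positivity follows from the Neumann series. Write $K\mathbf 1=k\mathbf 1-\mathbf d$, where $k=2\zeta(3)$, $\mathbf d\ge0$ and $\|\mathbf d\|_1\le2\zeta(2)$. With $j=k/(1-\epsilon k)$,

$$
j\mathbf 1-J\mathbf 1=(1-\epsilon k)^{-1}(1-\epsilon K)^{-1}\mathbf d .
$$

This vector is nonnegative, and its $\ell^1$ norm is at most $2\zeta(2)/(1-\epsilon k)^2<6$.

The Hamiltonian of Eq. (1) can be written as

$$
H=\sum_nE_n-\frac\epsilon4\sum_{n,m}J_{nm}(x_n-x_m)^2+\frac\epsilon2\sum_n(j_n-j)(x_n-b)^2, \tag{4}
$$

where $E_n=\frac12\dot x_n^2+U_\epsilon(x_n)$ and $U_\epsilon(x)=U(x)+\frac12\epsilon j(x-b)^2$. The second term vanishes for synchronous motion. The third is a boundary term.

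Call an amplitude $a$ *regular* if the solution of $\ddot x=-U'(x)$ starting at rest from $a$ is periodic and nonconstant. Denote its frequency by $\omega(a)$. Only finitely many amplitudes are not regular. Call a regular amplitude *soft* if the derivative of the frequency with respect to the energy is negative there.

**Lemma 1.** *Put $\bar x=\pi/2$ if $\beta_L<1$ and $\bar x=\pi$ if $\beta_L\ge1$. Suppose that*

$$
0\le\phi_{dc}<\min\Big\{\frac12,\ \frac{\bar x}{4\pi}+\frac{\beta_L}{\pi^2}\Big\}. \tag{5}
$$

*Then $U$ has exactly one critical point $x_*$ in $[-\bar x,\bar x]$, and every $a\in[0,\bar x]\setminus\{x_*\}$ is regular and soft. In particular, $a=0$ is regular and soft when $b>0$.*

Condition (5) holds for $\phi_{dc}\le0.2$ at all four values $\beta_L=0.9,\,1.8,\,3.6,\,7.2$ used in Ref. [2].

*Proof.* We follow the period criteria of Chicone and Schaaf [16]. The function $U'$ is negative on $[-\bar x,0)$, concave on $[0,\bar x]$, and positive at $\bar x$. It therefore has a single zero $x_*\ge0$, and $U''(x_*)>0$. By Eq. (5), $U(-\bar x)\ge U(\bar x)>U(0)$. Hence the orbits in question are periodic and lie in $[-\bar x,\bar x]$.

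Put $W=U-U(x_*)$ and define an increasing function $x=g(u)$ by $W=u^2/2$. Differentiation gives

$$
g'''=\frac{g'P}{W'^4},\qquad P=6WW''^2-3W'^2W''-2WW'W'''.
$$

On the interval around $x_*$ where $W''>0$,

$$
\big(PW''^{-5/3}\big)'=\tfrac23W''^{-8/3}\,WW'S,
$$

where

$$
S=5W'''^2-3W''W''''=\beta_L\big(5\beta_L+3\cos x-2\beta_L\cos^2x\big).
$$

We have $S>0$ for $|x|\le\pi/2$, and also for $|x|<\pi$ when $\beta_L\ge1$. Since $P(x_*)=0$, it follows that $P>0$ elsewhere in that interval.

In the rest of $[-\bar x,\bar x]$ we have $W''\le0$ and $W'W'''\le0$, so all three terms of $P$ are nonnegative. The period at energy $U(x_*)+u^2/2$ is $\int_0^{2\pi}g'(u\sin\vartheta)\,d\vartheta$. Its derivative in $u$ is $u\int_0^{2\pi}g'''(u\sin\vartheta)\cos^2\vartheta\,d\vartheta>0$. ∎

Under Eq. (5), the analytic function $\omega$ is nonconstant on every interval of regular amplitudes. If $U$ has one critical point, this follows from Lemma 1, because all periodic orbits form one family. Otherwise each family ends at a separatrix, where the period diverges. Consequently, preimages of null sets under $\omega$ are null.

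## III. Nonlinear Localization – Breathers on an Oscillating Background

Assume Eq. (5) with $b>0$, and fix a compact set $\mathcal A$ of regular amplitudes. For $a\in\mathcal A$ put

$$
\omega_{br}=\omega(a),\qquad \omega_{bg}=\omega(0),\qquad \rho=\omega_{br}/\omega_{bg},\qquad E_{br}=U_\epsilon(a),\qquad E_{bg}=U_\epsilon(0).
$$

Constants may depend on $\beta_L$, $b$ and $\mathcal A$, but never on $N$ or $\epsilon$. A prime on a sum means that site $0$ is omitted.

We use action–angle variables $(y_n,\theta_n)$ of the oscillator with potential $U_\epsilon$. The action $y_0$ is measured from the orbit through $(a,0)$, and the other actions from the orbit through $(0,0)$. The angles vanish at the corresponding turning points, so $\theta_n/2\pi$ counts oscillations. Thus

$$
x_0=X_{br}(y_0,\theta_0),\quad E_0=h_{br}(y_0);\qquad x_n=X(y_n,\theta_n),\quad E_n=h(y_n)\quad(n\ne0).
$$

By compactness there is $\sigma>0$ such that, for small $\epsilon$, these functions are holomorphic and uniformly bounded for $|y|,|\mathrm{Im}\,\theta|<2\sigma$. Moreover,

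$$
h_{br}'(0)=\omega_{br}+O(\epsilon),\qquad \Omega:=h'(0)=\omega_{bg}+O(\epsilon).
$$

After reducing $\sigma$, Lemma 1 gives $h''\le-c<0$ for real $|y|\le\sigma$. The same holds for $h_{br}''$ if all amplitudes in $\mathcal A$ are soft.

We measure the distance from an ideal asynchronous breather by the relative energy

$$
\mathcal E=\sum_ny_n^2+\epsilon\,{\sum_{n,m}}'J_{nm}\big|e^{i\theta_n}-e^{i\theta_m}\big|^2. \tag{6}
$$

It vanishes for the data (2). It places no restriction on $\theta_0$ or on the common phase of the background.

**Theorem 1.** *There are positive constants $C,c,\Gamma_0$ with the following property. Let $a\in\mathcal A$, let $p,q$ be coprime positive integers, and let $r\ge\max\{\sqrt\epsilon,|\rho-p/q|\}$. Put*

$$
\Gamma=\begin{cases}1/(qr)&\text{if all amplitudes in }\mathcal A\text{ are soft},\\ \min\{q,\,1/(qr)\}&\text{otherwise.}\end{cases}
$$

*If $\Gamma\ge\Gamma_0$ and $\mathcal E(0)\le r^2$, then for every $N$ and all $|t|\le r^{-1}e^{c\Gamma}$ we have $\mathcal E(t)\le C^2r^2$ and*

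$$
|E_0-E_{br}|+\Big({\sum_n}'|E_n-E_{bg}|^2\Big)^{1/2}\le Cr, \tag{7}
$$

$$
|\dot\theta_0-\omega_{br}|+\max_{n\ne0}|\dot\theta_n-\omega_{bg}|\le Cr. \tag{8}
$$

**Corollary.** *Consider the single-site excitation (2), for any $N$.*

*(i) On any compact set of soft amplitudes, and for small $\epsilon$, Eqs. (7) and (8) hold with $r=\epsilon^{1/4}$ for $|t|\le\exp(c\epsilon^{-1/4})$.*

*(ii) For almost every real $a$, every $\eta>0$ and $\epsilon<\epsilon_0(a,\eta)$, they hold with $r=\epsilon^{1/2-\eta}$ for $|t|\le\exp(\epsilon^{-1/4+\eta})$.*

*Proof.* Let $Q=\epsilon^{-1/4}$. Dirichlet's theorem gives a reduced fraction with $q\le Q$ and $|\rho-p/q|\le1/(qQ)$. Choose $r=1/(qQ)$. Then $\sqrt\epsilon\le r\le\epsilon^{1/4}$ and $1/(qr)=Q$, which proves (i).

For almost every $a$ there is $\gamma>0$ such that $|\rho-p/q|\ge\gamma q^{-2-\eta}$ for all fractions. Then $\Gamma\ge q\ge\gamma'Q^{1-\eta}$ and $r\le Q^{-2+\eta}/\gamma'$ for some $\gamma'>0$. This proves (ii). ∎

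The proof of Theorem 1 uses an averaging lemma of the type found in Refs. [12,13]. We prove it because its independence of the dimension is essential.

Consider real coordinates, some of which may be angles, in which Hamiltonian vector fields are $\mathsf X_F=r^{-1}\mathbb J\nabla F$, with $\mathbb J$ the standard symplectic matrix. Norms are Euclidean, and $\dot F=\{F,H\}$. For a compact real set $D$, let $D_s$ be its open complex $s$-neighborhood, and put $[F]_s=\sup_{D_s}\|\mathsf X_F\|$. Then $|\{F,G\}|\le r[F]_s[G]_s$ on $D_s$.

**Lemma 2.** *Suppose that the flow $g^t$ of $L$ is $T$-periodic and consists of real affine isometries preserving $D$. Write $\langle F\rangle=T^{-1}\int_0^TF\circ g^t\,dt$. Let $f$ be holomorphic on $D_{2s}$ and real at real points, with $[f]_{2s}\le v$ and $32Tv\le s$. Then there is a real-analytic canonical map $\Phi:D_s\to D_{2s}$ such that*

$$
(L+f)\circ\Phi=L+Z+R,\qquad Z\circ g^t=Z,
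$$

$$
\sup_{D_s}|Z-\langle f\rangle|\le4rTv^2,\qquad [Z]_s\le2v,\qquad [R]_s\le2v\,2^{-s/(32Tv)}.
$$

*The inverse $\Phi^{-1}$ is defined on $D$ and moves points by at most $2Tv$.*

*Proof.* Put $k=\lfloor s/(32Tv)\rfloor$ and $\delta=s/(2k)\ge16Tv$. Start from $Z_0=0$ and $R_0=f$. Suppose that on $D_{2s-2i\delta}$ the Hamiltonian is $L+Z_i+R_i$, with $Z_i$ invariant under $g^t$ and

$$
[R_i]\le2^{-i}v,\qquad [Z_i]\le(2-2^{1-i})v.
$$

Define

$$
\chi=\frac1T\int_0^Tt\,(R_i-\langle R_i\rangle)\circ g^t\,dt .
$$

Integration by parts gives $\{\chi,L\}=R_i-\langle R_i\rangle$. Since $g^t$ is a canonical isometry, $[\langle R_i\rangle]\le[R_i]$ and $[\chi]\le T[R_i]\le\delta/16$.

For $|\tau|\le1$, the flow $\varphi^\tau$ of $\chi$ maps $D_{2s-2(i+1)\delta}$ into $D_{2s-(2i+1)\delta}$. Cauchy's estimate gives $\|D\mathsf X_\chi\|\le1/16$ on the latter set, so $\|(D\varphi^\tau)^{-1}\|\le2$. Composing the Hamiltonian with $\varphi^1$ gives $Z_{i+1}=Z_i+\langle R_i\rangle$ and

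$$
R_{i+1}=\int_0^1\{Z_i+\tau R_i+(1-\tau)\langle R_i\rangle,\ \chi\}\circ\varphi^\tau\,d\tau .
$$

The first entry of the bracket has field norm at most $2v$. The field of a bracket is a commutator, so one more Cauchy estimate gives

$$
[R_{i+1}]\le2\cdot\frac{2\,(2v)[\chi]}{\delta}\le\frac12[R_i],\qquad \sup|R_{i+1}|\le2rTv^2\,2^{-i}.
$$

This closes the induction. Stop after $k$ steps and sum the geometric series. The displacements of the $k$ flows, and of their inverses, sum to at most $2Tv\le s/16$. ∎

*Proof of Theorem 1.* Since $\epsilon\le r^2\le\Gamma_0^{-2}$, we may assume that $r$ and $\epsilon$ are as small as needed.

*Step 1: splitting.* Use the coordinates $(\theta,y/r)$ and put

$$
L=\Omega\Big(\frac pq\,y_0+{\sum_n}'y_n\Big).
$$

Its flow is a translation of the angles with period $T=2\pi q/\Omega$, and it preserves $\mathcal E$. Up to a constant, $H=L+f$ with

$$
\begin{aligned}
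f={}&\Big[h_{br}(y_0)-h_{br}(0)-\Omega\frac pq y_0\Big]+{\sum_n}'\big[h(y_n)-h(0)-\Omega y_n\big]\\
&-\frac\epsilon4{\sum_{n,m}}'J_{nm}(x_n-x_m)^2+\epsilon V .
\end{aligned} \tag{9}
$$

Here $V$ contains the bonds of site $0$ and the boundary term of Eq. (4). It is bounded uniformly in $N$ by Eq. (3). The coefficient of $y_0$ in the first bracket is $O(r)$.

*Step 2: upper bound.* Let $(\theta,y)$ be real with $\|y\|\le\sigma/2$. Consider the complex point $(\theta+\xi,\,y+r\zeta)$, where $\|(\xi,\zeta)\|<\sigma$. At this point,

$$
|x_n-X(0,\theta_n)|\le C\big(|y_n|+r|\zeta_n|+|\xi_n|\big)\qquad(n\ne0).
$$

Also $|X(0,\theta_n)-X(0,\theta_m)|\le C|e^{i\theta_n}-e^{i\theta_m}|$. Square these inequalities and sum, using $j_n\le4$ and $\epsilon\le r^2$. Apply Taylor's formula to the brackets in Eq. (9). This gives

$$
|f(\theta+\xi,\,y+r\zeta)|\le C_0\big(\mathcal E(\theta,y)+r^2\big). \tag{10}
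$$

The same bound holds for $\langle f\rangle$.

*Step 3: lower bound for the average.* The function $X(0,\cdot)$ is even and strictly monotone on $[0,\pi]$. Hence

$$
\int_0^\pi X\cos\theta\,d\theta=-\int_0^\pi\partial_\theta X\,\sin\theta\,d\theta\ne0 .
$$

Thus the first Fourier coefficient $\hat X(y)$ of $X$ satisfies $|\hat X(0)|\ge c$. For $n,m\ne0$, Parseval's identity gives

$$
\begin{aligned}
\langle(x_n-x_m)^2\rangle&\ge\big|\hat X(y_n)e^{i\theta_n}-\hat X(y_m)e^{i\theta_m}\big|^2\\
&\ge\tfrac12|\hat X(0)|^2\big|e^{i\theta_n}-e^{i\theta_m}\big|^2-C(y_n^2+y_m^2).
\end{aligned}
$$

The error terms contribute $O(\epsilon\|y\|^2)$ to $\langle f\rangle$, and they are absorbed because $h''\le-c$. The first bracket in Eq. (9) is at most $Cr|y_0|+Cy_0^2$. For soft amplitudes it is at most $Cr|y_0|-cy_0^2$. Enlarging $C_0$ if necessary, we obtain $\kappa>0$ such that, at real points with $\|y\|\le\sigma/2$,

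$$
-\langle f\rangle\ge\kappa\,\mathcal E-C_0r^2-C_0y_0^2. \tag{11}
$$

The last term can be omitted in the soft case. This step is where the signs of the coupling and of the background nonlinearity are used.

*Step 4: normal form.* Fix

$$
A=2+\sqrt{(15C_0+3)/\kappa},\qquad D=\{\mathcal E\le A^2r^2\},\qquad s=\sigma/4 .
$$

Constants may now depend on $A$. By Eq. (10) and Cauchy's estimate, we may take $v=Cr$ in Lemma 2. Then $Tv\le Cqr\le C/\Gamma$, so the lemma applies for large $\Gamma_0$.

Let $z(t)$ be the solution, and put $w(t)=\Phi^{-1}(z(t))$ for as long as $z(t)\in D$. In our coordinates $\sqrt{\mathcal E}$ is Lipschitz with constant $4r$. For large $\Gamma_0$ we therefore have

$$
\big|\sqrt{\mathcal E(w)}-\sqrt{\mathcal E(z)}\big|\le r,\qquad |Z-\langle f\rangle|\le r^2 . \tag{12}
$$

Because $\{Z,L\}=0$,

$$
\Big|\frac{d}{dt}Z(w)\Big|=|\{Z,R\}|\le Cr^3e^{-c_1\Gamma}
$$

for some $c_1>0$. No estimate of $L$ or of its vector field, which grow with $N$, is needed.

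For $c\le c_1/2$ and $|t|\le r^{-1}e^{c\Gamma}$, the change in $Z$ is at most $r^2$. Since $\mathcal E(w(0))\le4r^2$, Eqs. (10) and (12) give

$$
-\langle f\rangle(w(t))\le(5C_0+3)r^2 . \tag{13}
$$

*Step 5: the central action without softness.* The map $g^{2\pi/\Omega}$ fixes the background and shifts $\theta_0$ by $2\pi p/q$. Since $p$ and $q$ are coprime, $Z$ has period $2\pi/q$ in $\theta_0$.

The set $D$ is invariant under real shifts of $\theta_0$, and $w\in D_{s/2}$. With the other coordinates of $w$ fixed, $\partial_{\theta_0}Z$ is therefore holomorphic for $|\mathrm{Im}\,\theta_0|<s/2$ and bounded there by $2rv$. Its Fourier series contains only nonzero multiples of $q$. Hence, along $w(t)$,

$$
|\dot y_0|=|\partial_{\theta_0}(Z+R)|\le Cr^2\big(e^{-qs/2}+e^{-c_1\Gamma}\big).
$$

If $\Gamma\le q$, we may reduce $c$ and enlarge $\Gamma_0$ so that $y_0$ changes by at most $r$. Then $|y_0(w(t))|\le3r$ on the stated time interval.

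*Step 6: conclusion.* In either case, Eqs. (11) and (13) give $\kappa\,\mathcal E(w)\le(15C_0+3)r^2$. By Eq. (12), $\sqrt{\mathcal E(z)}\le(A-1)r$. The solution therefore cannot reach the boundary of $D$ within the stated time.

Equation (7) follows because $h$ and $h_{br}$ are Lipschitz. By Eq. (3), $\dot\theta_n=h'(y_n)+O(\epsilon)$ for $n\ne0$ and $\dot\theta_0=h_{br}'(y_0)+O(\epsilon)$. This gives Eq. (8). ∎

## IV. Asynchronous Oscillations – Threshold

Equation (8) separates the two frequencies whenever the detuning $\Delta=|\rho-1|$ is much larger than $r$. We now determine how small the detuning can be. We keep the assumptions of Section III.

**Theorem 2.** *Consider the single-site excitation (2), for any $N$ and sufficiently small $\epsilon$.*

*(i) Let $\mathcal A$ consist of soft amplitudes, and let $\delta>0$. There are $M,c>0$ such that, if $\Delta\ge M\sqrt\epsilon$, the left sides of Eqs. (7) and (8) are at most $\delta\Delta$ for*

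$$
|t|\le\epsilon^{-1/2}\exp\big(c\min\{\Delta/\sqrt\epsilon,\ \epsilon^{-1/4}\}\big).
$$

*In particular, $|\dot\theta_0-\dot\theta_n|\ge(\omega_{bg}-\delta)\Delta$ for every $n\ne0$.*

*(ii) There are $\mu,c>0$ such that, if $|a|\le\mu\sqrt\epsilon$, then $|\theta_{n+1}-\theta_n|\le\pi/3$ on every bond for $|t|\le\exp(c\epsilon^{-1/2})$. Here all angles, including $\theta_0$, are continuous lifts in the background chart.*

Since $\omega'(0)=-b\,d\omega/dE>0$, the detuning is comparable to $|a|$ near $a=0$. The transition from phase locking to asynchrony therefore occurs at $|\phi_{in}|$ of order $|\lambda|^{1/2}$.

*Proof.* (i) Put $B=\max\{1,C/\delta\}$, with $C$ from Theorem 1. If $\Delta\ge B\epsilon^{1/4}$, apply part (i) of the Corollary and reduce $c$.

Otherwise take $q=\lfloor1/\Delta\rfloor$ and $p=q\pm1$, with the sign of $\rho-1$. Then

$$
|\rho-p/q|\le2\Delta^2\le r:=2B^2\sqrt\epsilon,\qquad \Gamma\ge\frac{\Delta}{r}\ge\frac{M}{2B^2}.
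$$

For large $M$, Theorem 1 applies and $Cr\le\delta\Delta$. The factor $2B^2$ in the time bound is absorbed by reducing $c$.

(ii) Use the background chart at all sites, and include the bonds of site $0$ in Eq. (6). Take $L=\Omega\sum_ny_n$, $r=\sqrt\epsilon$ and $D=\{\mathcal E\le\epsilon\}$. Now $V$ contains only the boundary term. Its average depends on $y$ alone and is Lipschitz, uniformly in $N$.

Let $f_0$ be the value of $\epsilon\langle V\rangle$ at $y=0$. For $\mathcal E\le4\epsilon$, the estimates of Steps 2 and 3 give

$$
\kappa\,\mathcal E-C\epsilon^{3/2}\le f_0-\langle f\rangle\le C\mathcal E+C\epsilon^{3/2}.
$$

Lemma 2 applies with $T=2\pi/\Omega$ and $v=C\sqrt\epsilon$. The transformation changes $\sqrt{\mathcal E}$ by $O(\epsilon)$. Both $Z-\langle f\rangle$ and the drift of $Z$ over $|t|\le\exp(c\epsilon^{-1/2})$ are $O(\epsilon^{3/2})$.

Initially all angles vanish and $\mathcal E\le Ca^2$. Hence $\mathcal E(t)\le C(a^2+\epsilon^{3/2})<\epsilon$ for small $\mu$ and $\epsilon$, and the solution stays in $D$. Since $J_{n,n+1}\ge1$, we get $|e^{i\theta_{n+1}}-e^{i\theta_n}|<1$. Continuity in time completes the proof. ∎

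Within $[0,\bar x]$ the detuning has exactly two zeros, both simple. They are $a=0$ and the other turning point $a_1$ of the background orbit, which is determined by

$$
b=\frac{a_1}{2}+\beta_L\,\frac{1-\cos a_1}{a_1}. \tag{14}
$$

On compact subsets of $[0,\bar x]\setminus\{x_*\}$, Theorem 2 thus gives an asynchronous breather for every amplitude outside two windows of width $O(\sqrt\epsilon)$. It is of one of two kinds:

- For $a>a_1$ the breather is **bright**. The excited SQUID has more energy than the background and oscillates more slowly.
- For $0<a<a_1$ the breather is **dark**. The excited SQUID has less energy and oscillates faster.

The threshold for bright breathers therefore tends to $\phi_{in}=a_1/2\pi$ as $\lambda\to0$. Implicit differentiation of $U(a_1)=U(0)$ shows that $a_1$ increases with the bias and decreases with $\beta_L$. Both trends were observed in Ref. [2].

Finally, consider zero bias, where the background starts at equilibrium. This is the finite-energy setting of Ref. [5], and the same method gives a longer time than in the biased case.

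**Proposition.** *Let $b=0$, $\Omega=\sqrt{1+\beta_L}$ and $\rho=\omega_{br}/\Omega$. Let $r\ge\max\{\epsilon^{2/3},|\rho-p/q|\}$, and let $\Gamma\ge\Gamma_0$ be as in Theorem 1. Then the solution with data (2) satisfies*

$$
|E_0-E_{br}|+|\dot\theta_0-\omega_{br}|+{\sum_n}'(x_n^2+\dot x_n^2)\le Cr\qquad\text{for }|t|\le r^{-1}e^{c\Gamma}.
$$

*In particular, for soft amplitudes the left side is $O(\epsilon^{1/3})$ for $|t|\le\exp(c\epsilon^{-1/3})$.*

*Proof.* At site $0$ use $(\theta_0,y_0/r)$, defined now from the potential $U$. At the other sites use $(x_n\sqrt{\Omega/r},\ \dot x_n/\sqrt{\Omega r})$. Put $I_n=(\dot x_n^2+\Omega^2x_n^2)/2\Omega$ and

$$
L=\Omega\Big(\frac pq y_0+{\sum_n}'I_n\Big),\qquad D=\Big\{|y_0|+{\sum_n}'I_n\le Ar\Big\},
$$

with a new constant $A\ge1$. The flow of $L$ consists of isometries preserving $D$. The perturbation is the first bracket of Eq. (9) plus

$$
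\beta_L{\sum_n}'\Big(1-\cos x_n-\frac{x_n^2}{2}\Big)+\frac\epsilon2\sum_{n,m}J_{nm}x_nx_m .
$$

On $D_\sigma$ the first sum is $O(A^2r^2)$, and it is nonpositive at real points. The second is $O(\epsilon^2+\epsilon\sqrt{Ar}+\epsilon Ar)$, which is $O(\sqrt A\,r^2)$ when $Ar\le1$.

Thus Lemma 2 applies as in Step 4. It gives $-\langle f\rangle(w(t))\le Cr^2$, with $C$ independent of $A$, once $\Gamma_0$ is large in terms of $A$. For soft amplitudes,

$$
-\langle f\rangle\ge\kappa y_0^2-C\sqrt A\,r^2,
$$

so $|y_0|\le CA^{1/4}r$. For other amplitudes, Step 5 gives $|y_0|\le Cr$.

Conservation of $L+f$ gives $|L(z(t))|\le CA^2r^2\le r$. Hence $\sum'I_n\le CA^{1/4}r$. For large $A$ the solution cannot leave $D$, and the bounds follow as in Step 6. The last assertion follows from Dirichlet's theorem with $Q=\epsilon^{-1/3}$ and $r=1/(qQ)$. ∎

## V. Discussion and Concluding Remarks

We have shown that the asynchronous breathers of Ref. [2] are long-lived states of weakly coupled SQUID arrays of every size, including arrays with the full dipolar interaction. The estimates hold at every site and at every instant of the stated interval. They also hold for all initial states of sufficiently small relative energy. To our knowledge, stability bounds uniform in $N$ have not previously been obtained for a breather on an oscillator background of finite amplitude and different frequency.

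The bounds (7) and (8) for the data (2) extend to the infinite array, whose energy is infinite when $b>0$. The force is globally Lipschitz in the supremum norm, so Picard iteration converges uniformly in $N$ on bounded time intervals. Each iterate converges site by site as the array grows, and the bounds pass to the limit by Fatou's lemma. Theorem 1 uses only the symmetry of $J$ and bounds of the form (3). It therefore also covers two-dimensional dipolar arrays with periodic boundary conditions.

The results refine one conclusion of Ref. [2], where the background frequencies were found inside the linear band. At fixed nonzero bias, the linear frequencies are $\sqrt{U''(x_*)}+O(\epsilon)$. Lemma 1 gives

$$
\omega_{bg}<\sqrt{U''(x_*)}<\sqrt{1+\beta_L}.
$$

By Eq. (8), the background therefore lies strictly below the linear band when the coupling is weak enough. The breather then consists of two nonlinear oscillations, each with a frequency determined by the single-SQUID potential.

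The theorems have limits. They are asymptotic in $\lambda$, and we have not evaluated the constants, so they do not certify the particular value $\lambda=-0.05$. They give lower bounds on the lifetime, and we do not know whether the exponent $1/4$ is optimal. Amplitudes that are not soft remain uncontrolled near low-order resonances. We have also not decided whether phases lock in the window around $a_1$. Whether an asynchronous breather in the infinite biased array eventually decays remains open.

## References

[1] N. Lazarides and G. P. Tsironis, Appl. Phys. Lett. **90**, 163501 (2007); Phys. Rep. **752**, 1 (2018).

[2] N. Lazarides, *Asynchronous Breathers in Hamiltonian SQUID Metamaterials*, arXiv:2608.14295 (2026).

[3] R. S. MacKay and S. Aubry, Nonlinearity **7**, 1623 (1994).

[4] C. Baesens and R. S. MacKay, Helv. Phys. Acta **72**, 23 (1999).

[5] D. Bambusi, Nonlinearity **9**, 433 (1996).

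[6] D. E. Pelinovsky, T. Penati, and S. Paleari, arXiv:1905.11647 (2019).

[7] S. Aubry, Physica D **103**, 201 (1997).

[8] A. Álvarez, J. F. R. Archilla, J. Cuevas, and F. R. Romero, New J. Phys. **4**, 72 (2002).

[9] A. Carati and A. M. Maiocchi, Commun. Math. Phys. **314**, 129 (2012).

[10] L. Corsi and M. Procesi, arXiv:2607.17254 (2026).

[11] D. Bambusi and A. Giorgilli, J. Stat. Phys. **71**, 569 (1993).

[12] A. I. Neishtadt, J. Appl. Math. Mech. **48**, 133 (1984); P. Lochak and A. I. Neishtadt, Chaos **2**, 495 (1992).

[13] D. Bambusi, Math. Z. **230**, 345 (1999); J. Pöschel, Nonlinearity **12**, 1587 (1999).

[14] P. Lochak, Russ. Math. Surveys **47**(6), 57 (1992).

[15] P. E. Zhidkov, *Korteweg–de Vries and Nonlinear Schrödinger Equations: Qualitative Theory*, Lecture Notes in Mathematics 1756 (Springer, 2001).

[16] C. Chicone, J. Differential Equations **69**, 310 (1987); R. Schaaf, J. Reine Angew. Math. **363**, 96 (1985).
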